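\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lmax}{\lambda_{\max}}
\newcommand{\ch}{\mathsf{c}}
\newcommand{\sh}{\mathsf{s}}
\DeclareMathOperator{\Ric}{Ric}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Entropic curvature of Ising models:\\ upwind action and the critical temperature}
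\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Curie--Weiss model has positive entropic curvature in its whole high-temperature phase. For the curvature defined through zero-temperature Schr\"odinger bridges, this solves a problem of Rapaport and Samson, whose bound stops at half the critical inverse temperature. The bridges satisfy a continuity equation with upwind flux. We bound the second derivative of the entropy from below by the upwind action of the path plus that of its time reversal. The argument applies to any interaction matrix $J$ and any external field. It gives positive curvature when $\lmax(J)+\frac13\lmax(J\circ J)<1$, while $\lmax(J)\le1$ is necessary. By splitting the logarithmic mean into its two upwind parts, we also reach the critical temperature for the Ricci curvature of Erbar and Maas. For the heat-bath dynamics of the Curie--Weiss model at inverse temperature $\beta<1$, this curvature converges to $1-\beta$.
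\end{abstract}

\maketitle
\tableofcontents

\section*{Notation}
The following symbols keep their meaning in all sections.
\begin{itemize}
\item $\Omega=\{-1,1\}^n$, with $n\ge2$, and $d$ is the Hamming distance.
\item $x^i$ is $x$ with coordinate $i$ flipped, and $x^{ik}=(x^i)^k$.
\item $[x,y]=\{z\in\Omega: d(x,z)+d(z,y)=d(x,y)\}$.
\item $J$ is a real symmetric $n\times n$ matrix with zero diagonal, and $J\circ J=(J_{ik}^2)_{i,k}$.
\item $\lmax$ is the largest eigenvalue of a symmetric matrix.
\item $\mu(x)\propto\exp(\frac12\langle x,Jx\rangle+\langle f,x\rangle)$ is the Ising measure with external field $f\in\R^n$.
\item $\cH(\nu)=\sum_x\nu(x)\log(\nu(x)/\mu(x))$ is the relative entropy.
\item $W_1$ is the $1$-Wasserstein distance associated with $d$.
\item $a_+=\max\{a,0\}$ and $a_-=\max\{-a,0\}$.
\end{itemize}

\section{Introduction}
This paper determines the temperatures at which the mean-field Ising model is positively curved. On a Riemannian manifold, a lower Ricci bound is equivalent to uniform convexity of the entropy along Wasserstein geodesics. On a graph this becomes a definition once a substitute for the geodesics is chosen. We treat two such choices: the zero-temperature Schr\"odinger bridges of L\'eonard and Samson \cite{Leo16,Sam}, and the geodesics of the logarithmic-mean metric used by Erbar, Maas and Mielke \cite{EM,Mie}. Our tool is the upwind description of transport on graphs developed by Esposito, Patacchini, Schlichting and Slep\v{c}ev \cite{EPSS}, in which a flux is charged to the vertex it leaves.

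We begin with the model for which the results are sharp.

\subsection{The Curie--Weiss setting}
Let $f=0$ and $J_{ik}=\beta/n$ for $i\ne k$, where $\beta\ge0$. The phase transition is at $\beta=1$. Rapaport and Samson \cite{RS} proved that the curvature along bridges is positive when
\begin{equation}\label{eq:half}
(n-1)(e^{2\beta/n}-1)<1,
\end{equation}
which for large $n$ means $\beta<1/2$. In the discussion following their Theorem 1, they pose the problem of reaching the critical value. The best range we know of for the Erbar--Maas curvature is also $\beta<1/2$ \cite{Ped}. We prove the following.
\begin{itemize}
\item For every $n$ and every $\beta\le1$, the curvature along bridges is at least $\frac4n(1-\beta+\frac{2\beta}{3n})$. The entropy is not convex along bridges when $\beta>n/(n-1)$.
\item For $\beta<1$, the Erbar--Maas curvature of the heat-bath dynamics tends to $1-\beta$ as $n\to\infty$. For the square-root rates used in \cite{EHMT,Ped}, it is at least $\frac12(1-\beta)-O(1/n)$.
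\end{itemize}

\subsection{General interactions}
Neither the bound along bridges nor the bound for the heat-bath dynamics uses the symmetry of the complete graph.

\subsubsection*{Convexity along bridges}
In Section \ref{sec:bridges} we allow arbitrary $J$ and $f$, and the relevant constant is
\begin{equation}\label{eq:kappa}
\kappa(J)=1-\lmax(J)-\tfrac13\lmax(J\circ J).
\end{equation}
We write the bridge as a solution of the upwind continuity equation (Lemma \ref{lem:CE}) and show that its action dominates the usual transport costs (Lemma \ref{lem:costs}). The central estimate, Proposition \ref{prop:hessian}, bounds the second derivative of $\cH$ below by $\kappa(J)$ times the sum of the forward and backward actions. Displacement convexity follows in Theorem \ref{thm:bridge}. Proposition \ref{prop:sharp} shows that the coefficient of $\lmax(J)$ in \eqref{eq:kappa} is optimal.

\subsubsection*{Curvature of Glauber dynamics}
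In Section \ref{sec:ricci} we take $f=0$. Theorem \ref{thm:ricci} states that the heat-bath dynamics has Erbar--Maas curvature at least
\[
1-\max_i\sum_k|J_{ik}|-C\max_i\sum_kJ_{ik}^2
\]
whenever this number is non-negative, where $C$ is universal. For weak individual couplings, this is Dobrushin's condition up to a second-order term.

\subsection{Relation to the upwind transportation quasi-metric}
In \cite{EPSS}, following Chen, Georgiou and Tannenbaum \cite{CGT} for finite graphs, the flux $j$ along an edge is a velocity times the density $\rho$ at the source vertex. The resulting action satisfies $\cA(\rho,j)\ne\cA(\rho,-j)$ in general, so it generates only a quasi-metric. That work uses this geometry to construct gradient flows of interaction energies. It does not study curvature.

We borrow the flux-velocity relation and the action, and we use the asymmetry as follows. At a given vertex, no edge carries both an outgoing and an incoming flux. The forward and backward upwind velocities therefore have disjoint supports. Together they form one vector $u\in\R^n$, and the mean of $|u|^2$ is $\cA(\rho,j)+\cA(\rho,-j)$. The interaction enters the second derivative of $\cH$ through paths of length two, each of which spans a square of the hypercube. Charging such a path only to its two ends leads to \eqref{eq:half}. At the other two corners of the square, its weight is the density times the product of a forward and a backward velocity. Charging all four corners produces the quadratic form $\langle u,Ju\rangle$ and gains the missing factor two.

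We use the action as a modulus of convexity, and we do not use the geodesics of the quasi-metric. The entropy fails to be convex along those already on two points: by the two-point computation in \cite{EPSS}, the mass at the source is the square of an affine function of time, and $r^2\log r^2$ is not semiconvex at $r=0$.

\subsection{Comparison with earlier curvature bounds}
Binomial interpolations on graphs were used for displacement convexity by Gozlan, Roberto, Samson and Tetali \cite{GRST}. The factorized form of the bridge, and the splitting of the entropy into a forward and a backward part, come from Hillion \cite{Hil}, L\'eonard \cite{Leo16,Leo17} and Samson \cite{Sam}. Lemmas \ref{lem:factor}, \ref{lem:CE} and \ref{lem:second} are versions of their computations, included for completeness.

The closest result to Theorem \ref{thm:bridge} is that of Rapaport and Samson \cite{RS}. With $|J|=(|J_{ik}|)_{i,k}$ and $J_*=\max|J_{ik}|$, they obtain positive curvature when
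\[
\varrho(J)=1-2\lmax(J)-\lmax(|J|)\,\frac{e^{2J_*}-1-2J_*}{J_*}>0 .
\]
Since $\lmax(J\circ J)\le J_*\lmax(|J|)$, we have $1-\kappa(J)\le\frac12(1-\varrho(J))$ for every $J\neq0$.

Lower bounds on the Erbar--Maas curvature of interacting systems go back to Fathi and Maas \cite{FM}, who adapted the Bochner method of \cite{CDP}. For the Curie--Weiss model with square-root rates and large $n$, Erbar, Henderson, Menz and Tetali \cite{EHMT} reached $\beta\approx0.28$. Pedrotti \cite{Ped} reached $\beta=1/2$, using the contractive couplings of Conforti \cite{Con}. Erbar, Fathi and Schlichting \cite{EFS} obtained positive curvature for all $\beta<1$ for the limiting nonlinear equation on two states. This does not give a bound for finite $n$, where one must handle all measures on $\Omega$.

Poincar\'e and logarithmic Sobolev type inequalities are known up to $\beta=1$ by other methods \cite{BB,EKZ,AJKPV}. The contribution here is the curvature bound itself.

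\section{Upwind action and convexity along bridges}\label{sec:bridges}
\subsection{Bridges}
\begin{definition}[Bridge]
Let $\nu_0,\nu_1$ be probability measures on $\Omega$. Among their $W_1$-optimal couplings, let $\hat\pi$ be the unique one of largest Shannon entropy, and let $(X,Y)\sim\hat\pi$. Obtain $Z_t$ from $X$ by flipping, independently with probability $t$, each coordinate in which $X$ and $Y$ differ. The \emph{bridge} from $\nu_0$ to $\nu_1$ is the curve of laws $\rho_t$ of $Z_t$, $t\in[0,1]$.
\end{definition}
This is the zero-temperature Schr\"odinger bridge of \cite{Leo16,Sam,RS}, both for the simple random walk and for the jump rates $\sqrt{\mu(x^i)/\mu(x)}$. We use the costs
\begin{gather*}
T_2=\E\bigl[d(X,Y)(d(X,Y)-1)\bigr],\\
M_\to=\sum_i\E\bigl[\Prob(X_i\ne Y_i\mid X)^2\bigr],\qquad
M_\gets=\sum_i\E\bigl[\Prob(X_i\ne Y_i\mid Y)^2\bigr],
\end{gather*}
the last two of which are due to Marton \cite{Mar}, and we set
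\[
\cC(\hat\pi)=\max\Bigl\{\frac4nT_2,\ \frac4nW_1(\nu_0,\nu_1)^2,\ M_\to+M_\gets\Bigr\}.
\]
In the terminology of \cite{RS}, the \emph{entropic curvature} is at least $K$ if, for all $\nu_0,\nu_1$ and $t$,
\[
\cH(\rho_t)\le(1-t)\cH(\nu_0)+t\cH(\nu_1)-\frac{t(1-t)}2\,K\,T_2 .
\]

Given a $1$-Lipschitz function $\phi\colon\Omega\to\R$, write $x\preceq y$ if $\phi(y)-\phi(x)=d(x,y)$, and write $x\to y$ if in addition $d(x,y)=1$. The triangle inequality gives
\begin{equation}\label{eq:order}
x\preceq z\preceq y\quad\Longleftrightarrow\quad x\preceq y\ \text{ and }\ z\in[x,y].
\end{equation}
Let $\Gamma=\{(x,y):x\preceq y\}$. We call $(\nu_0,\nu_1)$ \emph{regular} if, for some $\phi$, it has a coupling whose support is exactly $\Gamma$.

\begin{lemma}[Factorization]\label{lem:factor}
For a regular pair there are positive functions $F_0,G_1$ such that $\hat\pi(x,y)=F_0(x)G_1(y)\one_{x\preceq y}$. For an arbitrary pair, $\hat\pi$ is a limit of the couplings associated with regular pairs.
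\end{lemma}
\begin{proof}
Every coupling has cost at least $\nu_1(\phi)-\nu_0(\phi)$, with equality if and only if it is supported in $\Gamma$. So if one coupling is supported in $\Gamma$, the optimal couplings are exactly those supported in $\Gamma$. For a regular pair, the entropy maximizer is positive on $\Gamma$, because $-p\log p$ has infinite slope at $0$. The product form then follows from the Lagrange multiplier rule.

For an arbitrary pair, Kantorovich duality provides $\phi$ such that $\hat\pi$ is supported in $\Gamma$. Let $\pi_\delta=(1-\delta)\hat\pi+\delta\,\mathrm{Unif}(\Gamma)$. Its marginals form a regular pair. Their coupling $\hat\pi_\delta$ is supported in $\Gamma$ and has at least the entropy of $\pi_\delta$. Any limit point of $\hat\pi_\delta$ as $\delta\to0$ is thus an optimal coupling of $\nu_0,\nu_1$ with at least the entropy of $\hat\pi$, and so equals $\hat\pi$.
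\end{proof}

\subsection{Continuity equation and action}
The next definition is the action of \cite{EPSS}, for the counting measure on $\Omega$ and unit edge weights.
\begin{definition}[Upwind velocities and action]
Let $\rho$ be positive, and let $j$ be an antisymmetric function on ordered pairs of neighbors. The \emph{forward} and \emph{backward velocities} are
\[
v_i(z)=\frac{j(z,z^i)_+}{\rho(z)},\qquad \bar v_i(z)=\frac{j(z,z^i)_-}{\rho(z)}.
\]
The \emph{action} is $\cA(\rho,j)=\sum_z\rho(z)|v(z)|^2$. Thus $\cA(\rho,-j)=\sum_z\rho(z)|\bar v(z)|^2$, and $v_i\bar v_i=0$.
\end{definition}

Until the end of Section \ref{sec:second} we fix a regular pair, and we often omit the subscript $t$. Define the positive functions
\[
F_t(z)=\sum_{x\preceq z}F_0(x)\,t^{d(x,z)},\qquad G_t(z)=\sum_{y\succeq z}G_1(y)\,(1-t)^{d(z,y)}.
\]
Put $j_t(z,z')=-j_t(z',z)=F_t(z)G_t(z')$ if $z\to z'$, and $j_t=0$ on all other edges.

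\begin{lemma}[Continuity equation]\label{lem:CE}
We have $\rho_t=F_tG_t$ and
\begin{equation}\label{eq:FG}
\partial_tF(z)=\sum_{z'\to z}F(z'),\qquad\partial_tG(z)=-\sum_{z\to z'}G(z').
\end{equation}
Consequently $\partial_t\rho(z)+\sum_ij(z,z^i)=0$, and the velocities are
\begin{equation}\label{eq:vel}
v_i(z)=\frac{G(z^i)}{G(z)}\one_{z\to z^i},\qquad\bar v_i(z)=\frac{F(z^i)}{F(z)}\one_{z^i\to z}.
\end{equation}
\end{lemma}
\begin{proof}
By Lemma \ref{lem:factor} and \eqref{eq:order},
\begin{equation}\label{eq:joint}
\Prob(X=x,Z_t=z,Y=y)=F_0(x)\,t^{d(x,z)}(1-t)^{d(z,y)}G_1(y)\one_{x\preceq z\preceq y}.
\end{equation}
Summing over $x$ and $y$ gives $\rho_t=F_tG_t$. If $x\preceq z$, then by \eqref{eq:order} exactly $d(x,z)$ vertices $z'$ satisfy $x\preceq z'\to z$. This proves the equation for $F$, and the one for $G$ is symmetric. The remaining claims follow from the product rule and the definition of $j$.
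\end{proof}

\begin{lemma}[The action dominates the costs]\label{lem:costs}
For $t\in(0,1)$ we have $\cA(\rho_t,j_t)+\cA(\rho_t,-j_t)\ge\cC(\hat\pi)$.
\end{lemma}
\begin{proof}
By \eqref{eq:joint}, $X$ and $Y$ are independent given $Z_t$. By \eqref{eq:order}, the conditions $z\preceq y$ and $y_i\ne z_i$ together are equivalent to $z\to z^i\preceq y$. This and the symmetric statement for $x$ give
\[
\Prob(Y_i\ne z_i\mid Z_t=z)=(1-t)v_i(z),\qquad\Prob(X_i\ne z_i\mid Z_t=z)=t\,\bar v_i(z).
\]
It follows that
\[
\E[v_i(Z_t)\mid X]=\frac{\Prob(Y_i\ne(Z_t)_i\mid X)}{1-t}=\Prob(X_i\ne Y_i\mid X).
\]
Jensen's inequality yields $\cA(\rho,j)\ge M_\to$. In the same way $\cA(\rho,-j)\ge M_\gets$.

Let $\Sigma=\sum_iv_i(Z_t)$ and $\bar\Sigma=\sum_i\bar v_i(Z_t)$. Then $\E\Sigma=\E\bar\Sigma=W_1(\nu_0,\nu_1)$. Given $(X,Y)$, the variable $d(X,Z_t)$ is binomial with parameters $d(X,Y)$ and $t$, so
\[
\E[\Sigma\bar\Sigma]=\frac{\E[d(X,Z_t)\,d(Z_t,Y)]}{t(1-t)}=T_2 .
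\]
Since $v_i\bar v_i=0$, the Cauchy--Schwarz inequality gives
\[
n\bigl(\cA(\rho,j)+\cA(\rho,-j)\bigr)\ge\E(\Sigma+\bar\Sigma)^2\ge4\max\{T_2,W_1(\nu_0,\nu_1)^2\}.\qedhere
\]
\end{proof}

\subsection{The second derivative of the entropy}\label{sec:second}
We write $\sum'$ for the sum over all $z\in\Omega$ and all ordered pairs $i\ne k$. For such a triple let
\[
\sigma=J_{ik}z_iz_k,\qquad\omega=F(z)G(z^{ik})\one_{z\preceq z^{ik}},\qquad\bar\omega=F(z^{ik})G(z)\one_{z^{ik}\preceq z}.
\]
The substitution $z\mapsto z^{ik}$ exchanges $\omega$ and $\bar\omega$ and preserves $\sigma$. Set $\Phi(\omega,p)=\omega\log(\omega/p)-\omega+p\ge0$, with $\Phi(0,p)=p$.

\begin{lemma}\label{lem:second}
With $\rho$, $v$ and $\bar v$ evaluated at $z$ inside the sums,
\begin{equation}\label{eq:second}
\begin{split}
\frac{d^2}{dt^2}\cH(\rho_t)={}&\cA(\rho,j)+\cA(\rho,-j)+{\sum}'\bigl[\Phi(\omega,\rho v_iv_k)-2\sigma\omega\bigr]\\
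&+{\sum}'\bigl[\Phi(\bar\omega,\rho\bar v_i\bar v_k)-2\sigma\bar\omega\bigr].
\end{split}
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{eq:FG}, any function $q$ on directed edges satisfies
\begin{equation}\label{eq:twostep}
\sum_{z\to z'}\partial_tj(z,z')\,q(z,z')=\sum_{z_0\to z_1\to z_2}F(z_0)G(z_2)\bigl(q(z_1,z_2)-q(z_0,z_1)\bigr).
\end{equation}
A two-step path has the form $z\to z^i\to z^{ik}$ with $k\ne i$. By \eqref{eq:order} it exists if and only if $z\preceq z^{ik}$, a condition that is symmetric in $i$ and $k$. In particular, $\omega>0$ implies $v_iv_k>0$.

Write $\cH(\rho)=\sum\rho\log G+\sum\rho\log F-\sum\rho\log\mu$. By Lemma \ref{lem:CE},
\[
\frac d{dt}\sum\rho\log G=\sum_{z\to z'}j(z,z')\Bigl(\log\frac{G(z')}{G(z)}-1\Bigr).
\]
We differentiate again. The derivative of $j$ is handled by \eqref{eq:twostep}, symmetrized in $i$ and $k$, and that of the logarithm by \eqref{eq:FG}. This gives
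\[
\frac{d^2}{dt^2}\sum\rho\log G={\sum}'\omega\log\frac{G(z)G(z^{ik})}{G(z^i)G(z^k)}-{\sum}'\omega+\sum_z\rho(z)\Bigl(\sum_iv_i(z)\Bigr)^2 .
\]
Where $\omega>0$, the argument of the logarithm is $\omega/(\rho v_iv_k)$. Expanding the square, we find that the right-hand side equals $\cA(\rho,j)+\sum'\Phi(\omega,\rho v_iv_k)$. Reversing time and the order $\preceq$ gives
\[
\frac{d^2}{dt^2}\sum\rho\log F=\cA(\rho,-j)+{\sum}'\Phi(\bar\omega,\rho\bar v_i\bar v_k).
\]
Finally, apply \eqref{eq:twostep} with $q(z,z')=\log\mu(z')-\log\mu(z)$ and symmetrize:
\[
\frac{d^2}{dt^2}\sum\rho\log\mu={\sum}'\omega\log\frac{\mu(z)\mu(z^{ik})}{\mu(z^i)\mu(z^k)}=4{\sum}'\sigma\omega=2{\sum}'\sigma(\omega+\bar\omega).\qedhere
\]
\end{proof}

\begin{proposition}[Convexity with respect to the upwind action]\label{prop:hessian}
For $t\in(0,1)$,
\[
\frac{d^2}{dt^2}\cH(\rho_t)\ge\kappa(J)\bigl(\cA(\rho_t,j_t)+\cA(\rho_t,-j_t)\bigr).
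\]
\end{proposition}
\begin{proof}
Let $N(\sigma)=\sigma+\sigma^2/3>-1$. The function $\log(1+N(\sigma))+N(\sigma)-2\sigma$ vanishes at $0$ and has derivative
\[
\frac{\sigma(3+3\sigma+2\sigma^2)}{9(1+N(\sigma))},
\]
which has the sign of $\sigma$. Hence this function is non-negative on $\R$. Moreover, for any $N>-1$,
\begin{equation}\label{eq:legendre}
\Phi(\omega,p)=\Phi(\omega,(1+N)p)+\omega\log(1+N)-Np\ge\omega\log(1+N)-Np.
\end{equation}
Together these facts give $\Phi(\omega,p)-2\sigma\omega\ge-N(\sigma)(p+\omega)$. The two sums in \eqref{eq:second} therefore add up to at least $-E$, where
\[
E={\sum}'N(\sigma)\,\rho\,(v_iv_k+\bar v_i\bar v_k)+2{\sum}'N(\sigma)\,\omega .
\]

We now move the second sum to the middle vertex of the path. By \eqref{eq:vel} and \eqref{eq:order},
\[
\omega(z,i,k)=\rho(z^i)\,\bar v_i(z^i)\,v_k(z^i).
\]
The substitution $z\mapsto z^i$ changes the sign of $\sigma$. Symmetrizing in $i$ and $k$, we obtain
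\[
E={\sum}'\rho\,\bigl[N(\sigma)(v_iv_k+\bar v_i\bar v_k)+N(-\sigma)(\bar v_iv_k+v_i\bar v_k)\bigr].
\]
Let $u_i(z)=z_i(\bar v_i(z)-v_i(z))$. Since $v_i\bar v_i=0$, we have $|u_i|=v_i+\bar v_i$ and $|u|^2=|v|^2+|\bar v|^2$. The bracket equals $J_{ik}u_iu_k+\frac13J_{ik}^2|u_i||u_k|$, and hence
\[
E\le\bigl(\lmax(J)+\tfrac13\lmax(J\circ J)\bigr)\sum_z\rho(z)|u(z)|^2=(1-\kappa(J))\bigl(\cA(\rho,j)+\cA(\rho,-j)\bigr).\qedhere
\]
\end{proof}

\begin{rem}
The choice $1+N=e^{2\sigma}$ in \eqref{eq:legendre} eliminates $\omega$ and treats the two sums in \eqref{eq:second} separately. For the Curie--Weiss model it returns exactly the condition \eqref{eq:half}.
\end{rem}

\subsection{Displacement convexity and its sharpness}
We can now remove the regularity assumption and state the first main result.

\begin{theorem}[Curvature along bridges]\label{thm:bridge}
Suppose $\kappa(J)\ge0$, and let $f\in\R^n$ be arbitrary. For all probability measures $\nu_0,\nu_1$ on $\Omega$ and all $t\in[0,1]$,
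\begin{equation}\label{eq:main}
\cH(\rho_t)\le(1-t)\cH(\nu_0)+t\cH(\nu_1)-\frac{t(1-t)}2\,\kappa(J)\,\cC(\hat\pi).
\end{equation}
In particular, the entropic curvature is at least $4\kappa(J)/n$. For the Curie--Weiss model with $\beta\le1$,
\[
\kappa(J)\ge1-\beta+\frac{2\beta}{3n}>0 .
\]
\end{theorem}
\begin{proof}
For regular pairs, Proposition \ref{prop:hessian} and Lemma \ref{lem:costs} show that the second derivative of $\cH(\rho_t)$ is at least $\kappa(J)\cC(\hat\pi)$, which gives \eqref{eq:main}. All terms in \eqref{eq:main} are continuous functions of the coupling. For $M_\to$ and $M_\gets$ this holds because the conditional probabilities are bounded by one. Lemma \ref{lem:factor} thus extends \eqref{eq:main} to all pairs. For the Curie--Weiss model, $\lmax(J)=\beta(n-1)/n$ and $\lmax(J\circ J)=\beta^2(n-1)/n^2\le\beta/n$.
\end{proof}

\begin{proposition}[Sharpness]\label{prop:sharp}
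Suppose that \eqref{eq:main} holds for all pairs with $\kappa(J)\cC(\hat\pi)$ replaced by $\frac{4K}nW_1(\nu_0,\nu_1)^2$, for some $K\ge0$. Then
\[
|\xi|^2-\langle\xi,J\xi\rangle\ge\frac Kn\Bigl(\sum_i|\xi_i|\Bigr)^2\qquad\text{for all }\xi\in\R^n.
\]
Hence convexity along bridges requires $\lmax(J)\le1$. For the Curie--Weiss model, $K\le\kappa(J)+\beta^2/(3n)$.
\end{proposition}
\begin{proof}
For small $\delta>0$, let $\nu_0$ and $\nu_1$ be the product measures with means $-\delta\xi$ and $\delta\xi$. A coupling is optimal if and only if each pair $(X_i,Y_i)$ is optimally coupled, and this determines the law of each pair. By subadditivity of entropy, the pairs are independent under $\hat\pi$. Thus $W_1(\nu_0,\nu_1)=\delta\sum_i|\xi_i|$, and $\rho_{1/2}$ is uniform.

The product measure with mean $m$ has relative entropy
\[
\cH(\rho_{1/2})-\langle f,m\rangle+\tfrac12\bigl(|m|^2-\langle m,Jm\rangle\bigr)+O(|m|^4).
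\]
Insert this in the assumed inequality at $t=1/2$, divide by $\delta^2$ and let $\delta\to0$. For the last claim, take $\xi=(1,\dots,1)$.
\end{proof}

As an application we obtain Talagrand's convex distance inequality \cite{Tal}, with the classical constant when $J=0$. Recall that $d_T(y,A)=\sup_{|\xi|\le1}\min_{x\in A}\sum_i|\xi_i|\one_{x_i\ne y_i}$.

\begin{corollary}
If $\kappa(J)\ge0$, then $\mu(A)\,\mu(d_T(\cdot,A)\ge r)\le e^{-\kappa(J)r^2/4}$ for all non-empty $A\subseteq\Omega$ and $r\ge0$.
\end{corollary}
\begin{proof}
We may assume that $A'=\{d_T(\cdot,A)\ge r\}$ is non-empty. Take $\nu_0=\mu(\cdot\mid A)$ and $\nu_1=\mu(\cdot\mid A')$. Since $X\in A$, we have $d_T(Y,A)^2\le\sum_i\Prob(X_i\ne Y_i\mid Y)^2$, so $M_\gets\ge r^2$. Now use \eqref{eq:main} at $t=1/2$ together with $\cH(\rho_{1/2})\ge0$.
\end{proof}

\section{Entropic Ricci curvature of Glauber dynamics}\label{sec:ricci}
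In this section $f=0$, and we assume that
\[
\alpha:=\max_i\sum_k|J_{ik}|\le1 .
\]
We set $\eps=\max_i\sum_kJ_{ik}^2$ and $h_i(x)=\sum_kJ_{ik}x_k\in[-\alpha,\alpha]$. The constant $C$ and the constants in $O(\cdot)$ are universal, and $C$ may change from line to line. The Glauber generator is $L=\sum_iL_i$, where
\[
L_i\psi(x)=c_i(x)\bigl(\psi(x^i)-\psi(x)\bigr),\qquad c_i(x)=\varphi(-x_ih_i(x)).
\]
We consider the \emph{heat-bath rates} $\varphi(h)=\frac12(1+\tanh h)$ and the \emph{square-root rates} $\varphi(h)=e^h$. Both are reversible for $\mu$. The adjoint $L^*$ acts on measures.

\subsection{Upwind splitting of the logarithmic mean}
Fix a positive probability measure $\rho$ and a function $\psi$. Let $e$ be an edge in direction $i$, with endpoints $e^\pm$ whose $i$-th coordinate is $\pm1$. We write
\begin{gather*}
h_e=h_i(e^\pm),\qquad V_e=\psi(e^+)-\psi(e^-),\qquad\rho_e=\rho(e^-)+\rho(e^+),\\
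r_e^\pm=c_i(e^\pm)=\varphi(\mp h_e),\qquad a_e^\pm=r_e^\pm\rho(e^\pm).
\end{gather*}
Thus $a_e^\pm$ are the upwind fluxes leaving the two endpoints. Let $\theta(a,b)=\int_0^1a^sb^{1-s}\,ds$ be the logarithmic mean and $\Lambda_e=\theta(a_e^-,a_e^+)$. Denote by $\theta_e^-$ and $\theta_e^+$ the first and second partial derivatives of $\theta$ at $(a_e^-,a_e^+)$. Define
\begin{align*}
\cN(\rho,\psi)&=\sum_e\Lambda_eV_e^2,\\
\cB(\rho,\psi)&=\sum_e\Bigl[\frac12V_e^2\sum_\pm\theta_e^\pm r_e^\pm L^*\rho(e^\pm)-\Lambda_eV_e\bigl(L\psi(e^+)-L\psi(e^-)\bigr)\Bigr].
\end{align*}
The curvature $\Ric$ of \cite{EM} is the best modulus of convexity of $\cH$ along geodesics of the metric generated by $\cN$. By \cite[Theorem 4.5]{EM}, $\Ric\ge K$ if and only if $\cB(\rho,\psi)\ge K\cN(\rho,\psi)$ for all positive $\rho$ and all $\psi$.

\begin{theorem}[Curvature of Glauber dynamics]\label{thm:ricci}
There is a universal constant $C$ with the following properties.
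\begin{enumerate}
\item[(i)] For the heat-bath rates, if $\alpha+C\eps\le1$, then $\Ric\ge1-\alpha-C\eps$.
\item[(ii)] For the Curie--Weiss model with square-root rates, if $\beta+C/n\le1$, then $\Ric\ge\frac12(1-\beta-C/n)$.
\end{enumerate}
\end{theorem}

A positive $\Ric$ is a lower bound for the spectral gap \cite{EM}. For the heat-bath dynamics of the Curie--Weiss model, in the time scale used here, the gap tends to $1-\beta$ if $\beta<1$ and to $0$ if $\beta>1$ \cite{DLP}. Since $\alpha\le\beta$ and $\eps\le\beta^2/n$ for this model, part (i) identifies the limit of the curvature.

\begin{corollary}
For the heat-bath dynamics of the Curie--Weiss model with fixed $\beta<1$, we have $\Ric\to1-\beta$ as $n\to\infty$.
\end{corollary}

We collect the properties of $\theta$ needed for the proof, dropping the subscript $e$. Euler's identity $\Lambda=\theta^-a^-+\theta^+a^+$ splits $\Lambda$ between the two upwind fluxes, in the proportions $w^\pm=\theta^\pm a^\pm/\Lambda$. Put
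\[
y=\frac12\log\frac{a^-}{a^+},\qquad S=\frac{\sinh y}y,\qquad R=\coth y-\frac1y,
\]
with $S=1$ and $R=0$ at $y=0$. Differentiating $\theta(a,b)=(a-b)/\log(a/b)$ gives
\begin{equation}\label{eq:theta}
\Lambda=S\sqrt{a^-a^+},\qquad\theta^-+\theta^+=S^2,\qquad w^--w^+=R .
\end{equation}
We also use the elementary bounds $S^2\ge1+y^2/3$ and $0\le R/y\le1/3$. For all $p^\pm>0$,
\begin{equation}\label{eq:concave}
\theta^-p^-+\theta^+p^+\ge\theta(p^-,p^+),\qquad\theta(p^-a^-,p^+a^+)\ge\Lambda\,(p^-)^{w^-}(p^+)^{w^+}.
\end{equation}
The first inequality expresses the concavity and homogeneity of $\theta$. The second is Jensen's inequality for the probability measure $\Lambda^{-1}(a^-)^s(a^+)^{1-s}\,ds$ on $[0,1]$, whose mean is $w^-$.

Finally, set $m=\Lambda/\rho_e$, $t=\tanh h$, $\tau=1-t^2$ and
\[
\ell=\frac{S}{\cosh h\,\cosh(h-y)}=\frac{\tanh h-\tanh(h-y)}{y}\in(0,1].
\]
Since $\rho(e^+)/\rho(e^-)=e^{2(h-y)}$, we have $\sqrt{\rho(e^-)\rho(e^+)}=\rho_e/(2\cosh(h-y))$. By \eqref{eq:theta}, $m=\ell/4$ for the heat-bath rates and $m=\frac12\ell\cosh h$ for the square-root rates. The identity $\cosh y-t\sinh y=\cosh(h-y)/\cosh h$ gives
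\begin{equation}\label{eq:ell}
\ell\,(1+yR-ty)=\tau .
\end{equation}

\subsection{The Bochner inequality}
At a vertex $x$, a subscript $i$ on an edge quantity refers to the edge $\{x,x^i\}$. With this convention, $\cN=\sum_x\rho(x)\sum_im_iV_i^2$. Let $\zeta=t-R$ for the heat-bath rates and $\zeta=-R$ for the square-root rates.

\begin{lemma}[Bochner inequality]\label{lem:bochner}
We have $\cB(\rho,\psi)\ge\sum_x\rho(x)\,b(x)$, where
\begin{equation}\label{eq:bochner}
\begin{split}
b={}&\sum_iV_i^2\Bigl[\frac{r_i^-+r_i^+}2\,m_i+\frac{r_i^-r_i^+}2\,S_i^2+m_i\zeta_i\sum_kJ_{ik}x_kc_k-C\eps\Bigr]\\
&-2\sum_{i,k}J_{ik}\,\varphi'(-x_kh_k)\,m_iV_iV_k .
\end{split}
\end{equation}
\end{lemma}
\begin{proof}
We insert $L=\sum_kL_k$ in $\cB$ and consider an edge $e$ in direction $i$. All rates are bounded above and below by universal positive constants, and $m_e$ is bounded above.

\emph{The term $k=i$.} Here $L_i^*\rho(e^\pm)=a^\mp-a^\pm$ and $L_i\psi(e^+)-L_i\psi(e^-)=-(r^-+r^+)V_e$. The coefficient of $V_e^2$ is therefore
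\begin{align*}
(r^-+r^+)\Lambda+\tfrac12(\theta^-r^--\theta^+r^+)(a^+-a^-)
&=\tfrac12(r^-+r^+)\Lambda+\tfrac12(\theta^-+\theta^+)(r^+a^-+r^-a^+)\\
&=\rho_e\bigl[\tfrac12(r^-+r^+)m+\tfrac12r^-r^+S^2\bigr].
\end{align*}

\emph{The terms $k\ne i$.} Let $e'$ be the edge obtained from $e$ by flipping coordinate $k$. Let $x$ be either endpoint of $e$, and put $c^\pm=c_k(e^\pm)$ and $\delta=V_{e'}-V_e$. We assign to $e$ the terms of $\cB$ that come from mass leaving $e$ in direction $k$. The loss of this mass at $e$ contributes
\[
-\tfrac12\Lambda_eBV_e^2,\qquad B=w_e^-c^-+w_e^+c^+ .
\]
By the two inequalities in \eqref{eq:concave}, its arrival at $e'$ contributes
\[
\tfrac12V_{e'}^2\sum_\pm\theta_{e'}^\pm r_{e'}^\pm c^\pm\rho(e^\pm)\ge\tfrac12\Lambda_eA\,(V_e+\delta)^2,\qquad A=\prod_\pm\Bigl(\frac{c^\pm r_{e'}^\pm}{r_e^\pm}\Bigr)^{w_e^\pm}.
\]
Next let $p^\pm=\rho(e^\pm)/\rho_e$ and $W^\pm=V_k(e^\pm)$. We have $L_k\psi(e^\pm)=-x_kc^\pm W^\pm$ and $\delta=-x_k(W^+-W^-)$, so
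\[
L_k\psi(e^+)-L_k\psi(e^-)=\tilde c\,\delta+g\,(p^-W^-+p^+W^+),
\]
where $\tilde c=p^-c^++p^+c^-$ and $g=-x_k(c^+-c^-)$. The total contribution of the pair $(e,k)$ is thus at least
\begin{equation}\label{eq:pair}
\Lambda_e\Bigl[\tfrac12A\delta^2+(A-\tilde c)V_e\delta+\tfrac12(A-B)V_e^2-gV_e(p^-W^-+p^+W^+)\Bigr].
\end{equation}

We have $h_k(e^+)-h_k(e^-)=2J_{ik}$ and $h_{e'}-h_e=-2J_{ik}x_k$. In particular $c^+-c^-=O(|J_{ik}|)$, so that $(c^-)^{w^-}(c^+)^{w^+}=B+O(J_{ik}^2)$. By \eqref{eq:theta}, for both choices of $\varphi$, the derivative of $h\mapsto w_e^-\log\varphi(h)+w_e^+\log\varphi(-h)$ at $h_e$ is $-\zeta_e$. Taylor expansion now gives
\begin{gather*}
A-\tilde c=O(|J_{ik}|),\qquad\tfrac12(A-B)=\zeta_eJ_{ik}x_kc_k(x)+O(J_{ik}^2),\\
g=2J_{ik}\varphi'(-x_kh_k(x))+O(J_{ik}^2),
\end{gather*}
uniformly in $\rho$ and for both endpoints $x$ of $e$. Since $A$ is bounded below, the first two terms in the bracket of \eqref{eq:pair} add up to at least $-CJ_{ik}^2V_e^2$.

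It remains to write $\Lambda_e=m_e(\rho(e^-)+\rho(e^+))$ and $\Lambda_ep^\pm=m_e\rho(e^\pm)$, and to sum over $e$ and $k$. At each vertex the error terms total at most $C\sum_{i,k}J_{ik}^2(V_i^2+|V_iV_k|)\le C\eps\sum_iV_i^2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:ricci}}
Both parts reduce to inequalities in the two real variables $h$ and $y$. These inequalities are invariant under $(h,y)\mapsto(-h,-y)$, so we verify them for $0\le h\le1$.

\begin{proof}[Proof of part (i)]
For the heat-bath rates,
\[
r^-+r^+=1,\qquad4r^-r^+=\tau,\qquad4m=\ell,\qquad2x_kc_k=x_k-t_k,\qquad2\varphi'(-x_kh_k)=\tau_k.
\]
Since $\ell_i\le1$, we have $2\ell_i|V_iV_k|\le\ell_iV_i^2+V_k^2$. Hence \eqref{eq:bochner} gives $8b\ge\sum_iQ_iV_i^2$, where
\[
Q_i=\ell_i+S_i^2\tau_i+\ell_i\zeta_ih_i-\ell_i\sum_k\bigl(\zeta_iJ_{ik}t_k+|J_{ik}|(1-t_k^2)\bigr)-\alpha\tau_i-C\eps .
\]
Each summand is at most $|J_{ik}|(1+\zeta_i^2/4)$, so the sum over $k$ is at most $\alpha+\zeta_i^2/4$. Also $\tau_i\ge\cosh^{-2}(1)>2/5$. After enlarging $C$, put $\eta=1-\alpha-C\eps$, which is non-negative by assumption. Dropping the index $i$, we get
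\[
Q\ge\eta(\ell+\tau)+(S^2-1)\tau+\ell\zeta(h-\zeta/4).
\]
As $8m=2\ell$, it suffices to prove $Q\ge2\eta\ell$. By \eqref{eq:ell}, $\ell-\tau=\ell\zeta y$. We must therefore show that
\begin{equation}\label{eq:scalar}
\tfrac13\tau y^2+\ell D\ge0,\qquad\text{where }D=\zeta\bigl(h-\zeta/4-\eta y\bigr),\quad\zeta=t-R.
\end{equation}
Since $0<\ell\le1$, it is enough to check that $D\ge-\tau y^2/3$. There are three cases.

If $y\le0$, then $\zeta=t+|R|$. Using $h\ge t$, we obtain
\[
D\ge\tfrac14(t+|R|)(3t-|R|)\ge-R^2/4\ge-y^2/36 .
\]

If $y>0$ and $\zeta\le0$, then $|\zeta|=R-t$. Using $h\le t\coth1\le\frac43t$, we obtain
\[
D\ge-\tfrac43t(R-t)-\tfrac14R^2\ge-\tfrac7{12}R^2\ge-\tfrac7{108}y^2 .
\]
In these two cases the claim follows from $\tau/3>2/15$.

If $y>0$ and $\zeta>0$, then $\zeta\le t\le h$, so $h-\zeta/4-\eta y\ge\eta(\frac34h-y)$. Hence
\[
D\ge-\eta h\bigl(y-\tfrac34h\bigr)_+\ge-\tfrac13\eta y^2 .
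\]
The claim follows because $\eta\le1-\alpha\le1-h^2\le\tau$. This proves \eqref{eq:scalar}, and thus $\cB\ge\eta\,\cN$.
\end{proof}

\begin{proof}[Proof of part (ii)]
For a fixed edge write $\ch=\cosh h$, $\sh=\sinh h$ and $\hat\ell=2m=\ch\,\ell\le\ch$. For the square-root rates, $r^-+r^+=2\ch$, $r^-r^+=1$ and $\varphi'(-x_kh_k)=c_k=\cosh h_k-x_k\sinh h_k$. In the Curie--Weiss model $h_k=h_i+O(1/n)$ for all $k$. Therefore, with $h=h_i$,
\[
\sum_kJ_{ik}c_k=\beta\ch-h\sh+O(1/n),\qquad\sum_kJ_{ik}x_kc_k=h\ch-\beta\sh+O(1/n).
\]
In \eqref{eq:bochner} we use $2\hat\ell_i|V_iV_k|\le\hat\ell_i^2V_i^2+V_k^2$. The terms $V_k^2$ cost at most $\beta\sum_kc_kV_k^2$. The $\rho$-weighted average of $c_k$ over the two endpoints of an edge in direction $k$ is
\[
\bar c=\frac{a^-+a^+}{\rho_e}=\hat\ell\,(1+yR)=\frac1\ch+\hat\ell\,ty,
\]
by \eqref{eq:theta} and \eqref{eq:ell}. Note that $\bar c\ge\hat\ell$ and $\bar c\ge\min r^\pm\ge e^{-1}$. We arrive at $2\cB\ge\sum_e\rho_eV_e^2\,(Q_\beta-C/n)$, where
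\[
Q_\beta=\ch\hat\ell+S^2-\hat\ell R\,(h\ch-\beta\sh)-\hat\ell^2(\beta\ch-h\sh)-\beta\bar c .
\]
For fixed $h$ and $y$, this expression is affine in $\beta$:
\[
Q_\beta=Q_1+(1-\beta)\bigl(\hat\ell^2\ch+\bar c-\hat\ell R\sh\bigr).
\]
Since $\bar c\ge\hat\ell(1+3R^2)\ge2\sqrt3\,\hat\ell|R|$ and $|\sh|\le\sinh1<\sqrt3$, the last bracket is at least $\bar c/2$.

Suppose we know that $Q_1\ge0$. After enlarging $C$, the coefficient of $\rho_eV_e^2$ is then at least $\frac12(1-\beta-C/n)\bar c\ge\frac12(1-\beta-C/n)\hat\ell$. As $2\cN=\sum_e\rho_e\hat\ell_eV_e^2$, this proves (ii).

To prove $Q_1\ge0$, note that $\ch-h\sh>0$ and $h\ch-\sh\ge0$ for $0\le h\le1$. Using $\hat\ell\le\ch$, $|R|\le|y|/3$ and $h\sh\ge2(\ch-1)$, we get
\[
Q_1\ge\frac{y^2}3+1-\frac1\ch+\hat\ell\,\Theta,\qquad\Theta=\ch(\ch-1)-|y|\Bigl(t+\frac{h\ch-\sh}3\Bigr).
\]
If $\Theta\ge0$, there is nothing more to prove. Otherwise $\hat\ell\Theta\ge\ch\Theta$, and minimizing over $y$ gives
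\[
Q_1\ge1-\frac1\ch+\ch^2(\ch-1)-\frac34P^2,\qquad P=\sh+\frac{\ch(h\ch-\sh)}3 .
\]
Let $q=\ch(\ch-1)$. Since $\ch^3\le4$,
\[
1-\frac1\ch+\ch^2(\ch-1)=\sh^2\Bigl(1+\frac{q^2}{\ch^3}\Bigr)\ge\sh^2\Bigl(1+\frac{q^2}4\Bigr).
\]
On the other hand, $h\ch-\sh\le\sh h^2/3\le\frac23\sh(\ch-1)$, so $P\le\sh(1+\frac29q)$. By the Cauchy--Schwarz inequality, $P^2\le\frac{97}{81}\sh^2(1+q^2/4)$. As $\frac34\cdot\frac{97}{81}<1$, we conclude that $Q_1\ge0$.
\end{proof}

\subsection{Discussion of the remaining range}
For the Curie--Weiss model, Theorem \ref{thm:bridge} and Proposition \ref{prop:sharp} place the threshold for convexity along bridges in the interval $[1,n/(n-1)]$. Theorem \ref{thm:ricci} covers $\beta\le1-C/n$. It does not decide the sign of $\Ric$ at $\beta=1$.

For general $J$, the sufficient and the necessary condition along bridges differ by $\frac13\lmax(J\circ J)$, which is not always negligible. In the Sherrington--Kirkpatrick model, the entries $J_{ik}$, $i<k$, are independent centered Gaussians of variance $\beta^2/n$. Then $\lmax(J)\to2\beta$ and $\lmax(J\circ J)\to\beta^2$ in probability. With probability tending to one, the curvature along bridges is therefore positive for $\beta<2\sqrt3-3\approx0.464$, and convexity fails for $\beta>1/2$. The criterion of \cite{RS} does not go beyond $\beta=1/4$. The exact threshold for this model remains open.

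\end{document}
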